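\documentclass[aps,prb,amssymb,twocolumn]{revtex4}
\usepackage{bm,amsmath}
\newcommand{\erf}{\mathop{\rm erf}\nolimits}

\begin{document}

\title{Qubit coupled to a resonator with arbitrary strength: The fastest state transfer beyond the rotating-wave approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how quickly a qubit can pass its state to a resonator of frequency $\omega$ through a linear coupling $g$, when only the qubit is controlled. The rotating-wave approximation (RWA) gives the time $\pi/2g$, and perturbative corrections to it describe a loss of fidelity as $g$ grows. Here we treat the problem without expanding in $g$. We prove that any fidelity below unity is reachable at every coupling, and that for fidelities above $2/\pi$ the least time is of order $1/g+1/\sqrt{g\omega}$. We derive an explicit upper bound on the fidelity, valid for all couplings and all controls, and construct pulse sequences that attain it as $g/\omega\to\infty$. In that limit, complete transfer of an excitation takes a time $c/\sqrt{g\omega}$, where $c\approx1.33$ is fixed by an optimal-transport problem. The method gives the limiting optimal fidelity between any two pure states. For the transfer of an unknown qubit, or any other finite-dimensional operation, it gives the least time to within a factor of three.
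\end{abstract}

\maketitle

\section{INTRODUCTION}

A resonator used as a quantum memory or bus must exchange states with a qubit many times within the coherence time. In the rotating-wave approximation (RWA) one exchange takes $\pi/2g$, which suggests making the coupling $g$ large. Sornborger, Cleland, and Geller\cite{SCG} asked how far this can be pushed without losing fidelity. They calculated the leading corrections to the RWA in a dressed-state basis and examined the resonant transfer $|10\rangle\to|01\rangle$ of an excitation from a Josephson junction to a mechanical resonator. They found a fidelity of $90\%$ when their coupling parameter is $0.15$ of the level spacing, and a breakdown of the expansion when it is $0.5$.

The undriven model is now much better understood. There is a generalized RWA,\cite{Irish} an exact spectrum,\cite{Braak} and a rigorous theory of the RWA and its corrections.\cite{Taming,Magnus} Circuits have reached couplings larger than the resonator frequency $\omega$.\cite{Yoshihara} Transfer beyond the RWA has been improved by modulating the coupling,\cite{Beaudoin,Giannelli} and Huang, Liao, and Kuang recover the time $\pi/2g$ at large $g$ by modulating both the qubit and the resonator.\cite{Huang} Other protocols take conditional displacements along either quadrature as elementary gates.\cite{Hastrup,Liu} The closest general speed limit known to us is that of Furches and Ortiz Marrero,\cite{Furches} by which creating $\bar n$ quanta from the vacuum takes at least $\sqrt{\bar n}/g$. These results leave open the best speed and fidelity for a fixed resonator and a fixed, large coupling, and they allow a speed proportional to $g$.

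In this paper we answer the question of Ref.~\onlinecite{SCG} for all couplings, allowing arbitrary control of the qubit. Let ${\cal F}(T)$ be the supremum of the probability of $|10\rangle\to|01\rangle$ in a time at most $T$. We prove that
\begin{equation}
{\cal F}(T)\le\Phi(\delta),\qquad \delta\equiv\frac{g\omega T^2}{2\sqrt2},
\label{main bound}
\end{equation}
for every $g$, and that at fixed $\delta>0$
\begin{equation}
\lim_{g/\omega\to\infty}{\cal F}(T)=\Phi(\delta).
\label{main limit}
\end{equation}
The function $\Phi$ is given in Eq.~(\ref{curve}). It rises from $2/\pi$ at $\delta=0$ and reaches unity at $\delta\approx0.621$. Large coupling therefore need not cost any fidelity, but the speed eventually grows only as $\sqrt g$. We also give an explicit protocol of optimal order for every $g$, and show that at strong coupling an unknown qubit takes strictly longer to transfer than an excitation.

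Several ingredients come from earlier work. Fast local rotations are treated as free, as in Ref.~\onlinecite{Khaneja}. Motion within less than one period is driven by spin-dependent forces, as in fast ion gates.\cite{Garcia} Position-dependent qubit rotations come from ensemble control and quantum signal processing.\cite{Li,Sinanan} Beauchard and Pozzoli combine phase control with transport of the density to steer Schr\"odinger equations with unbounded forces,\cite{Beauchard} and Wasserstein distances appear in other speed limits.\cite{VanVu} The new elements are the bound (\ref{main bound}), a construction that saturates it with a bounded force, and the extension to matrix-valued densities.

\section{CONTROLLED QUBIT-RESONATOR DYNAMICS}

\subsection{Qubit-resonator Hamiltonian}

With $\hbar=1$, we consider
\begin{equation}
H(t)=\omega\,a^\dagger a+g\,\sigma_x(a+a^\dagger)+{\bf B}(t)\cdot{\bm\sigma}.
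\label{H}
\end{equation}
The field ${\bf B}$ contains the level spacing and any drive. It is piecewise constant and otherwise unrestricted. The state $|mn\rangle$ has $\sigma_z=2m-1$ and $n$ phonons, and $|\pm\rangle$ are the eigenstates of $\sigma_x$. We write $a=(x+ip)/\sqrt2$ and regard states as two-component wave functions of $x$. All phonon numbers are kept.

The two-level model of Ref.~\onlinecite{SCG} has this form after a rephasing of $a$, a rotation of the qubit axes, and a shift of the resonator equilibrium that removes the qubit-independent force. We count phonons from the shifted equilibrium. Our $g$ is the coupling parameter of that work multiplied by $[x_{01}^2+(x_{11}-x_{00})^2/4]^{1/2}$, where $x_{mm'}$ are its junction matrix elements.

A {\it protocol} is a finite sequence of instantaneous qubit rotations, or kicks, separated by evolution with ${\bf B}=0$. By the Trotter formula, any evolution under Eq.~(\ref{H}) is a strong limit of protocols of the same duration. Conversely, a kick is a limit of short pulses. The two classes thus give the same optimal fidelities. A {\it $z$ protocol} uses only kicks about $z$, which amounts to tuning the level spacing of a transversely coupled qubit. A {\it flip} is the kick $-i\sigma_z$.

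\subsection{Range of the exact propagator}

Write the propagator of a protocol of duration $T$ as
\begin{equation}
U=e^{-i\omega a^\dagger aT/2}\,U_I\,e^{-i\omega a^\dagger aT/2}.
\label{UI}
\end{equation}
Between kicks, $U_I$ is generated by $\sqrt2\,g\,\sigma_x(x\cos\omega\tau+p\sin\omega\tau)$, where $\tau=t-T/2$. Commutators of this operator at different times are $c$ numbers. Up to a phase, each interval therefore contributes exactly
\begin{equation}
e^{-i\sigma_x(q_1x+q_2p)},\quad
(q_1,q_2)=\sqrt2\,g\!\int\!(\cos\omega\tau,\sin\omega\tau)\,d\tau.
\label{segment}
\end{equation}
This moves the components $|\pm\rangle$ by $\pm q_2$, while kicks move nothing. Hence $U_I$ and $U_I^\dagger$ extend the support of a wave function by at most
\begin{equation}
\sqrt2\,g\int_{-T/2}^{T/2}\omega|\tau|\,d\tau=\frac{g\omega T^2}{2\sqrt2}=\delta .
\end{equation}

For an orthonormal family $\Psi=(\psi_1,\dots,\psi_d)$, define the $d\times d$ matrices
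\begin{equation}
[C_\Psi(y)]_{ij}\equiv\int_{-\infty}^y\psi_i(x)^\dagger\psi_j(x)\,dx .
\end{equation}
We call $\Psi$ and $\Psi'$ {\it $\delta$-interlaced} if, in the order of Hermitian matrices,
\begin{equation}
C_\Psi(y-\delta)\le C_{\Psi'}(y)\le C_\Psi(y+\delta)\quad\text{for all }y.
\label{interlace}
\end{equation}
Let $W(\Psi,\Psi')$ be the least such $\delta$. For $d=1$ the condition involves only the two position densities, and $W$ is their $\infty$-Wasserstein distance.

If $P_y$ projects on $x\le y$, the finite range gives $P_yU_I=P_yU_IP_{y+\delta}$. Thus $\|P_yU_I\varphi\|\le\|P_{y+\delta}\varphi\|$ for every $\varphi$, and likewise for $U_I^\dagger$. It follows that {\it $\Psi$ and $U_I\Psi$ are $\delta$-interlaced for every protocol and every $g$.}

Now let $\psi$ and $\psi'$ be states with position densities $\rho$ and $\rho'$. The Cauchy-Schwarz inequality at each $x$ gives
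\begin{equation}
|\langle\psi'|U_I|\psi\rangle|^2\le\Phi(\delta)\equiv\sup_\mu\Big(\int\!\sqrt{\mu\rho'}\,dx\Big)^2,
\label{Phi}
\end{equation}
where $\mu$ runs over the probability densities $\delta$-interlaced with $\rho$. The function $\Phi$ is nondecreasing, so the bound also covers shorter protocols. The outer factors in Eq.~(\ref{UI}) multiply $|10\rangle$ and $|01\rangle$ by phases. This proves Eq.~(\ref{main bound}).

\section{INFORMATION PROCESSING AT VERY STRONG COUPLING}
\label{strong}

In this section we show that interlacing is also sufficient when $g\gg\omega$. The idea is to compress the wave function into narrow packets, accelerate and stop each packet so that it arrives at its own destination, and expand the packets again. Only the middle step takes appreciable time.

\subsection{Wave-packet propagator}

Let $\kappa\equiv(\sqrt2\,g/\omega)^{1/2}$ and use the scaled time $s=\kappa\omega t$. Apart from a constant, the Hamiltonian between kicks becomes
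\begin{equation}
K=\frac{p^2+x^2}{2\kappa}+\kappa\,\sigma_xx .
\end{equation}
A duration $T$ corresponds to the scaled duration $S=2\sqrt\delta$.

We say that a map of finitely many vectors is {\it available in time $S$} if the following holds. For each $\eta>0$ and all sufficiently large $\kappa$, some protocol of scaled duration at most $S+\eta$ performs the map with norm error at most $\eta$, up to a common phase. An operator is available if this holds for every finite set of vectors. Under composition, times add, and by unitarity errors at most add.

A packet with envelope $\phi$, velocity $v$, and $\sigma_x=\varsigma=\pm1$ evolves as
\begin{equation}
e^{-isK}e^{i\kappa vx}\phi(x)|\varsigma\rangle
=e^{i\theta}e^{i\kappa(v-\varsigma s)x}\phi_s(x)|\varsigma\rangle+o(1)
\label{packet}
\end{equation}
as $\kappa\to\infty$, where
\begin{eqnarray}
\phi_s(x)&=&\phi(x-vs+\varsigma s^2/2),\nonumber\\
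\theta&=&-\frac\kappa2\int_0^s(v-\varsigma s')^2ds'.
\end{eqnarray}
Indeed, substituting the right side into the Schr\"odinger equation leaves a residual of norm $\|(p^2+x^2)\phi_s\|/2\kappa$. For smooth $\phi$ of compact support, Duhamel's formula bounds the error by the time integral of this norm. Density extends the result to all $\phi\in L^2$. A packet therefore moves rigidly with acceleration $-\varsigma$, and its phase does not depend on its shape.

Starting from rest, evolve for a time $s$, flip, evolve for $s$, and flip again. Both components return to rest with the same phase, displaced by $-\varsigma s^2$. Moving the last flip to the beginning reverses the displacement. Thus the conditional shift
\begin{equation}
e^{-ib\sigma_xp}\ \text{ is available in time }2\sqrt{|b|}.
\label{shift}
\end{equation}

\subsection{Position-dependent rotations}

Consider next an interval of length $r/\kappa$, with $r$ fixed. Since
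\begin{equation}
e^{-i\kappa vx}\frac K\kappa e^{i\kappa vx}=\frac{v^2}2+\sigma_xx+\frac{vp}\kappa+\frac{p^2+x^2}{2\kappa^2},
\end{equation}
the same argument shows that the envelope of a packet is multiplied by $e^{-irv^2/2}e^{-ir\sigma_xx}$, with error $o(1)$. Let ${\cal G}$ be the strong closure of the products of kicks and factors $e^{-ir\sigma_xx}$. Conjugation by a flip reverses the sign of $r$.

First use only kicks about $z$. Conjugating a kick by $e^{ir\sigma_xx}$ shows that ${\cal G}$ contains
\begin{equation}
\exp[i\alpha(\sigma_z\cos2rx+\sigma_y\sin2rx)]
\end{equation}
for all real $\alpha$ and $r$. The Lie product formula, applied at each $x$ with dominated convergence, allows such exponents to be added. Combining $r$ with $-r$ separates the two terms, and a quarter turn about $z$ changes $\sigma_y$ into $\sigma_x$. Trigonometric sums approximate bounded functions in measure on bounded intervals. Hence ${\cal G}$ contains $e^{i{\bf f}(x)\cdot{\bm\sigma}}$ for all bounded measurable ${\bf f}$ with $f_z$ even and $f_x,f_y$ odd. On $x>0$ this is an arbitrary $SU(2)$-valued function. General kicks permute the axes and remove the parity restriction.

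We call such a function a {\it gate}. To any fixed accuracy, a gate can be applied to finitely many packets in a scaled time $O(1/\kappa)$. The only side effect is a known phase for each velocity, which is absent for packets at rest.

\subsection{Translation and mixing}

Take finitely many packets at rest in the state $|-\rangle$, supported on disjoint bounded intervals. Suppose that shifts $b_j$, with $|b_j|\le b$, leave the intervals disjoint and in the same order. We claim that {\it this translation is available in time $S=2\sqrt b$.}

Set $s_j=S/4+b_j/S$, which lies in $[0,S/2]$, and flip packet $j$ at the times $s_j$ and $s_j+S/2$. By Eq.~(\ref{packet}) its displacement is
\begin{equation}
Y_j(s)=\tfrac12s^2-(s-s_j)_+^2+(s-s_j-S/2)_+^2,
\label{trajectory}
\end{equation}
where $z_+=\max(z,0)$. At $s=S$ the packet is at rest and $Y_j=Ss_j-S^2/4=b_j$. Since $0\le\partial Y_j/\partial s_j\le S$, the difference $Y_j(s)-Y_k(s)$ always lies between $0$ and $b_j-b_k$. The supports therefore stay disjoint, and each required flip can be made by a gate that leaves the other packets alone.

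At the end, packet $j$ is again in $|-\rangle$ and has a known phase $e^{i\theta_j}$. A gate equal to $e^{i\theta_j\sigma_x}$ on its support removes the phase. The $\theta_j$ depend on $\kappa$, but a fixed finite set of gates corrects all possible values to a given accuracy. This proves the claim. We also note that the velocity changes sign at most once, from positive to negative, so that
\begin{equation}
Y_j(s)\ge\min(0,b_j).
\label{overshoot}
\end{equation}

Next divide the line into {\it slots} of width $w$. On a block of $m$ consecutive slots, a wave function has $2m$ components, labeled by the slot $k$ and by $\varsigma$. Each component is a function on an interval of length $w$. A gate can apply any $SU(2)$ rotation to the pair $(k,+),(k,-)$. A gate conjugated by the shift (\ref{shift}) with $b=w/2$ can do the same to the pair $(k,+),(k+1,-)$, leaving all other components unchanged.

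These pairs link the $2m$ components in a chain. Every element of $SU(2m)$ is a product of $m(2m-1)$ rotations of neighbors in the chain, taken in a fixed order.\cite{Reck} Disjoint blocks can be treated simultaneously. Hence {\it any choice of one $SU(2m)$ matrix for each block is available in time $c_m\sqrt w$}, where $c_m$ depends only on $m$. We call this operation mixing.

\subsection{Storage in registers}

Divide the line into cells $[jh,(j+1)h)$ and retain those with $j_1\le j\le j_2$. For a family $\Psi$ put
\begin{equation}
M_j=\begin{cases}0,&j<j_1,\\ C_\Psi\big((j+1)h\big),&j_1\le j<j_2,\\ \openone,&j\ge j_2,\end{cases}
\end{equation}
and $G_j=M_j-M_{j-1}$. Thus $G_j$ is the Gram matrix of $\Psi$ on cell $j$, with the tails assigned to the outermost cells.

Choose $m>d$, and let $h/w$ be a power of two with $mw\le h$. The first $m$ slots of a cell form its {\it register}. A family is {\it stored} if its members are constant on slots and vanish outside finitely many registers. It is then described by $2m\times d$ amplitude matrices $A_j$, and we call $A_j^\dagger A_j$ the content of register $j$. We need three facts.

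(i) {\it Stored families with equal contents are related by mixing.} Matrices with equal $A^\dagger A$ differ by a unitary factor on the left. Since $2m>d$, its determinant can be chosen to be one.

(ii) {\it The family $\Psi$ can be converted to and from a stored family with contents $G_j$.} The error and the time can both be made arbitrarily small by first taking $h$ small and the retained region large, and then taking $w$ small.

To see this, let $Q$ project on the functions that are constant on each retained cell and zero elsewhere. Mixing with two slots of width $h/2$ moves a flat profile into the left half of its cell, whatever its spinor. Repeating with widths $h/4,h/8,\dots,w$ stores $Q\Psi$ in a total time less than $3c_2\sqrt h$. The resulting contents satisfy $\tilde G_j\le G_j$. By (i), a further time $c_m\sqrt w$ makes $A_j$ equal to $\tilde G_j^{1/2}$, padded with zeros.

The square root is operator monotone. For $0\le B\le A$ we have ${\rm tr}(A^2-B^2)-{\rm tr}(A-B)^2=2\,{\rm tr}\,B(A-B)\ge0$. Therefore
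\begin{equation}
\sum_j{\rm tr}\big(G_j^{1/2}-\tilde G_j^{1/2}\big)^2\le\sum_i\|(1-Q)\psi_i\|^2 .
\end{equation}
The right side tends to zero as the cells shrink and the retained region grows. The inverse of a mixing is a mixing, so the conversion can also be run backward.

(iii) Call a finite set of matrices $J_{jk}\ge0$ a {\it plan of range $n$} if $J_{jk}\ne0$ implies $|j-k|\le n$, and if the plan does not cross. The latter means that nonzero $J_{jk}$ and $J_{j'k'}$ with $j<j'$ have $k\le k'$. Then {\it the contents $\sum_kJ_{jk}$ can be changed into $\sum_jJ_{jk}$ in a time that tends to $2\sqrt{nh}$ as $w\to0$.}

Take $m$ larger than $d$ times the number of registers involved. By (i), we may arrange register $j$ as a stack of the nonzero blocks $J_{jk}^{1/2}$, in order of increasing $k$, with each block occupying $d$ slots in the state $|-\rangle$. Translate each block to register $k$, stacking the arrivals in order of increasing $j$. This preserves the order of the packets, and no shift exceeds $nh+mw$. The claim follows from the preceding subsection.

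Throughout, the parameters are chosen in the order $h,j_1,j_2$, then $m$, then $w$, and finally $\kappa$.

\subsection{Transport of interlaced states}

Let $\Psi$ and $\Psi'$ be $\delta$-interlaced with $\delta>0$. Take $h=\delta/n$ with $n$ a large integer, and use the same cells for both families. Then
\begin{equation}
M_{j-n}\le M'_j\le M_{j+n}
\label{discrete}
\end{equation}
for all $j$. Each inequality is either trivial, because its smaller side is $0$ or its larger side is $\openone$, or an instance of Eq.~(\ref{interlace}). By (ii), it remains only to change the contents $G_j$ into $G'_k$.

For $d=1$, let $J_{jk}$ be the length of $(M_{j-1},M_j)\cap(M'_{k-1},M'_k)$. This plan has the required sums and does not cross. If $J_{jk}>0$, then $M_{j-1}<M'_k\le M_{k+n}$, so $j\le k+n$. By symmetry $k\le j+n$. The range is thus $n$, and
\begin{equation}
\psi\to\psi'\ \text{ is available in time }2\sqrt\delta .
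\label{scalar}
\end{equation}

For general $d$ we use three plans, in a staggered arrangement like that used to decompose quantum walks.\cite{Gross} For each integer $l$, the first plan gathers the registers $2ln<j\le(2l+2)n$ into register $(2l+1)n$. The second splits the content of that register as
\begin{equation}
\big[M'_{(2l+1)n}-M_{2ln}\big]+\big[M_{(2l+2)n}-M'_{(2l+1)n}\big].
\end{equation}
Both brackets are nonnegative by Eq.~(\ref{discrete}). The first is sent to register $2ln$ and the second to register $(2l+2)n$. Register $2ln$ then holds $M'_{(2l+1)n}-M'_{(2l-1)n}$. The third plan distributes this as the $G'_k$ with $(2l-1)n<k\le(2l+1)n$. Each plan has range $n$ and does not cross, so
\begin{equation}
\Psi\to\Psi'\ \text{ is available in time }6\sqrt\delta .
\label{matrix}
\end{equation}

Finally, $z$ protocols suffice for Eq.~(\ref{scalar}) when $\psi$ and $\psi'$ have the same parity $\Pi=\sigma_z(-1)^{a^\dagger a}$. Such protocols commute with $\Pi$, so it is enough to map the part of $\psi$ on $x>0$ to that of $\psi'$. After normalization these parts have the distribution functions $(2C-1)_+$, which remain $\delta$-interlaced. Run the construction with $j_1=1$. Mixing displaces packets by at most $w/2$, and Eq.~(\ref{overshoot}) controls the translations. All packets therefore stay in $x>0$, where $z$ protocols supply every gate.

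\section{STATE TRANSFER FIDELITY}

\subsection{Optimal fidelity at strong coupling}

We now show that, for any two states $\psi$ and $\psi'$, the optimal fidelity tends to $\Phi(\delta)$ as $g/\omega\to\infty$ at fixed $\delta>0$. In this limit $\omega T\to0$, so the outer factors in Eq.~(\ref{UI}) tend strongly to one. Equation (\ref{Phi}) then gives the upper bound.

For the lower bound, take an admissible $\mu$ and set $\chi=\sqrt\mu\,\psi'/|\psi'|$, using any unit spinor where $\psi'$ vanishes. Then $\langle\psi'|\chi\rangle=\int\!\sqrt{\mu\rho'}\,dx$, and $\chi$ is $\delta$-interlaced with $\psi$. Contract both $\psi$ and $\chi$ in $x$ by a factor $\lambda<1$. The contracted states are $\lambda\delta$-interlaced, so Eq.~(\ref{scalar}) connects them in a time strictly less than $2\sqrt\delta$. They tend to $\psi$ and $\chi$ as $\lambda\to1$. This proves the statement, and in particular Eq.~(\ref{main limit}).

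\subsection{Transfer of an excitation}

For $|10\rangle\to|01\rangle$ the densities are $\rho=e^{-x^2}/\sqrt\pi$ and $\rho'=2x^2\rho$. The admissible set in Eq.~(\ref{Phi}) is convex and symmetric, and the integral is concave in $\mu$. We may therefore take $\mu$ even. Then $\chi$ has the parity of $|10\rangle$, so the limit (\ref{main limit}) is attained by tuning the level spacing alone.

To evaluate $\Phi$, use as a coordinate the target probability of $|x|<y$,
\begin{equation}
u=\erf y-2y\rho(y),\qquad y\ge0.
\end{equation}
Let $f(u)$ be the corresponding probability for $\mu$. The integral in Eq.~(\ref{Phi}) is $\int_0^1\!\sqrt{f'}\,du$. The constraints are $f(0)=0$, $f(1)=1$, and
\begin{equation}
L(u)\equiv\erf[(y-\delta)_+]\le f(u)\le\erf(y+\delta).
\end{equation}
Let $\hat L$ be the least concave majorant of $L$ on $[0,1]$, and let $k=\hat L'$. We claim that
\begin{equation}
\Phi(\delta)=\Big(\int_0^1\!\sqrt{k(u)}\,du\Big)^2 .
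\label{curve}
\end{equation}
This is the familiar taut-string solution, which we verify directly. The upper barrier has the decreasing slope $e^{-2y\delta-\delta^2}/2y^2$. It is thus concave, and $\hat L$ is admissible. For $\delta=0$ the barriers coincide. For $\delta>0$, $L$ vanishes near $u=0$ and has diverging slope at $u=1$, so $k$ is bounded above and away from zero. Using $\sqrt{f'}\le\sqrt k+(f'-k)/2\sqrt k$ and integrating by parts,
\begin{equation}
\int_0^1\!\big(\sqrt{f'}-\sqrt k\big)du\le-\frac12\int_0^1\!(f-\hat L)\,d\big(k^{-1/2}\big).
\end{equation}
The right side is nonpositive, because $k^{-1/2}$ increases only where $\hat L=L\le f$. This proves Eq.~(\ref{curve}).

Since $\int k\,du=1$, we have $\Phi=1$ exactly when $k\equiv1$, that is, when $L(u)\le u$ everywhere. The threshold $W_1$ is therefore the least $\delta$ for which
\begin{equation}
I_\delta(y)\equiv\int_0^\delta e^{2yz-z^2}dz\ge y\quad\text{for all }y.
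\label{W1}
\end{equation}
For $y>0$, Jensen's inequality gives $I_\delta\ge\delta e^{y\delta-\delta^2/3}\ge\delta^2e^{1-\delta^2/3}y$. Hence $W_1\le2/3$. Error-function tables give $W_1\approx0.621$, with equality in Eq.~(\ref{W1}) near $y=1.34$. No proof below relies on these digits.

There is also a simple bound in closed form. Interlacing increases the mean of $|x|$ by at most $\delta$ from its initial value $1/\sqrt\pi$, and $\int\rho'|x|^{-1}dx=2/\sqrt\pi$. The Cauchy-Schwarz inequality in Eq.~(\ref{Phi}) then gives, at every coupling,
\begin{equation}
{\cal F}(T)\le\Phi(\delta)\le\frac2\pi+\frac{g\omega T^2}{\sqrt{2\pi}} .
\label{linear}
\end{equation}
The single gate $i\sigma_x\,{\rm sgn}\,x$ yields the fidelity $2/\pi$. The optimum thus has a plateau at that value for $1/g\ll T\ll1/\sqrt{g\omega}$.

For $2/\pi<F<1$, define
\begin{equation}
T_F=\inf\{T:{\cal F}(T)>F\},\quad\delta_F=\inf\{\delta:\Phi(\delta)>F\}.
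\end{equation}
Equation (\ref{linear}) shows that $\delta_F>0$. Equations (\ref{main bound}) and (\ref{main limit}) give
\begin{equation}
T_F\ge\Big(\frac{2\sqrt2\,\delta_F}{g\omega}\Big)^{1/2}
\label{TF}
\end{equation}
for every $g$, with the ratio of the two sides tending to one as $g/\omega\to\infty$. As $F\to1$, $\delta_F\to W_1$. The constant quoted in the abstract is $c=(2\sqrt2\,W_1)^{1/2}\approx1.33$.

\subsection{Transfer of an unknown qubit}

Consider any operation $\Psi\to\Psi'$ with finite $W=W(\Psi,\Psi')$, and let $g/\omega\to\infty$ at fixed $\delta$. If $\delta>9W$, Eq.~(\ref{matrix}) shows that the error can be made to vanish. If $\delta<W$ it cannot, because Eq.~(\ref{interlace}) is preserved under norm limits. The least time for vanishing error therefore satisfies
\begin{equation}
(2\sqrt2\,W)^{1/2}\le T\sqrt{g\omega}\le3\,(2\sqrt2\,W)^{1/2}.
\label{window}
\end{equation}

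For an unknown qubit, $\Psi=(|00\rangle,|10\rangle)$ and $\Psi'=(|00\rangle,|01\rangle)$. With $C_0(y)=\int_{-\infty}^y\rho\,dx$, we have $C_\Psi=C_0\openone$ and
\begin{equation}
C_{\Psi'}(y)=C_0(y)\openone-\rho(y)\begin{pmatrix}0&1/\sqrt2\\1/\sqrt2&y\end{pmatrix}.
\end{equation}
The last matrix has eigenvalues $(y\pm\sqrt{y^2+2})/2$. The two inequalities in Eq.~(\ref{interlace}) are mirror images, and the threshold $W_2$ is the least $\delta$ for which
\begin{equation}
I_\delta(y)\ge R(y)\equiv\tfrac12\big(y+\sqrt{y^2+2}\big)\quad\text{for all }y.
\label{W2}
\end{equation}

This threshold is finite. For $y\to+\infty$, $I_1$ grows exponentially. For $y\to-\infty$, expansion gives $I_\infty-R\sim1/8|y|^5$, while $I_\infty-I_1\le e^{-2|y|}/2|y|$. Thus $\delta=1$ suffices outside a compact interval. On that interval $I_\infty>R$, because $C_{\Psi'}(y)$ is positive definite, and $I_\delta\to I_\infty$ uniformly.

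Setting $y=0$ in Eq.~(\ref{W2}) gives $\erf W_2\ge\sqrt{2/\pi}$. Hence $W_2>0.9>W_1$, and an unknown qubit takes strictly longer to transfer than an excitation. In the RWA the two times are equal. Tables give $W_2\approx0.97$, so the window (\ref{window}) runs from about $1.66$ to $5.0$.

\subsection{Weak and intermediate coupling}

A second bound follows from a Mandelstam-Tamm argument.\cite{MT} Let $P$ be the probability that the resonator is excited. The vacuum couples only to the one-phonon level, through an operator of norm $g$. Thus $|\dot P|\le2g\sqrt{P(1-P)}$ under any control, and
\begin{equation}
T_F\ge g^{-1}\arcsin\sqrt F .
\label{weak}
\end{equation}
On resonance, the RWA error for a state with a bounded number of phonons is $O[(g/\omega)(1+gt)]$.\cite{Taming} Equation (\ref{weak}) is therefore sharp as $g/\omega\to0$.

It remains to match the two lower bounds uniformly in $g$. Flips during a window of length $\ell\le\pi/\omega$ insert an arbitrary sign function into the integral (\ref{segment}). The resulting vectors $(q_1,q_2)$ are dense in a convex set whose support function in the direction $\varphi$ is
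\begin{eqnarray}
\sqrt2\,g\!\int\!|\cos(\omega\tau-\varphi)|\,d\tau
&\ge&\frac{2\sqrt2\,g}\omega\Big(1-\cos\frac{\omega\ell}2\Big)\nonumber\\
&\ge&\frac{2\sqrt2\,g\omega\ell^2}{\pi^2}.
\end{eqnarray}
The set contains the disk of this radius. Using whole half periods and one shorter window, we can thus approximate any conditional displacement of size $\beta$ arbitrarily well in a time at most
\begin{equation}
\frac{\pi\beta}{2\sqrt2\,g}+\pi\Big(\frac\beta{2\sqrt2\,g\omega}\Big)^{1/2}.
\label{cost}
\end{equation}

Let $A=\sigma_xx$ and $B=-\sigma_yp$, where $\sigma_y$ is obtained by a quarter turn about $z$. Then $A+B=\sqrt2(\sigma_+a+\sigma_-a^\dagger)$. With $\beta=\pi/(2\sqrt2N)$, the operator $e^{-iN\beta(A+B)}$ fixes $|00\rangle$ and sends $|10\rangle$ to $-i|01\rangle$. We replace it by the Trotter product $(e^{-i\beta A}e^{-i\beta B})^N$.

The ideal state $\phi$ stays in the span of $|00\rangle$, $|10\rangle$, and $|01\rangle$. By Taylor's formula, the error of one step is at most
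\begin{equation}
\tfrac12\beta^2\big(\|A^2\phi\|+2\|AB\phi\|+\|B^2\phi\|+\|(A+B)^2\phi\|\big).
\end{equation}
On states with at most $n$ phonons, $x$ and $p$ are bounded by $\sqrt{2n+1}$. The bracket is therefore at most $4\sqrt{15}+2$, and the total error is less than $11/N$. An initial kick about $z$ removes the remaining relative phase. Summing Eq.~(\ref{cost}) over the $2N$ factors, we find that {\it for every $g$, a $z$ protocol transfers an unknown qubit with norm error below $11/N$ in a time}
\begin{equation}
T\le\frac{\pi^2}{4g}+\pi\Big(\frac{\pi N}{2g\omega}\Big)^{1/2}.
\label{uniform}
\end{equation}
Its fidelity exceeds $1-121/N^2$. Equations (\ref{TF}), (\ref{weak}), and (\ref{uniform}) show that, for $2/\pi<F<1$, $T_F$ is bounded above and below by multiples of $1/g+1/\sqrt{g\omega}$. The multiples depend only on $F$.

\section{DISCUSSION}

We have determined how the speed and fidelity of qubit-resonator transfer depend on the coupling, with no restriction to the range where the RWA can be corrected perturbatively. The loss of fidelity found in Ref.~\onlinecite{SCG} is a feature of the static resonant gate, and control of the qubit can make it arbitrarily small at any $g$. The remaining limitation is mechanical: the qubit exerts a bounded force, and the resonator's probability density has a definite distance to travel. For $F\to1$ the two lower bounds cross at $g\approx1.4\,\omega$. Beyond this point Eq.~(\ref{TF}) is stronger than the bounds proportional to $1/g$, by a factor that grows as $\sqrt{g/\omega}$. It also shows that the time $\pi/2g$ of Ref.~\onlinecite{Huang} cannot be reached there by qubit control alone.

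The results have limits. The construction of Sec.~\ref{strong} is asymptotic, and we have not derived its rate of convergence or counted its pulses. At finite $g$ the guaranteed performance is that of Eq.~(\ref{uniform}). We have assumed a two-level qubit, no decoherence, and unrestricted control bandwidth; the junction of Ref.~\onlinecite{SCG} has higher levels and, in our normalization, $g\ll\omega$. For an unknown qubit, the exact constant within the window (\ref{window}) remains open.

\end{document}
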